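\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,url}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim}{Claim}
\newtheorem{introtheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\numberwithin{equation}{section}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Malg}{\mathcal{M}^{\mathrm{alg}}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Troot}{T_{\mathrm{root}}}
\DeclareMathOperator{\rv}{rv}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\chr}{char}

\title[A short proof of elimination of field quantifiers]{A Short Proof of
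Elimination of Field Quantifiers in Kaplansky and Strongly Dependent Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Halevi and Hasson that algebraically
maximal Kaplansky fields, henselian $p$-valued fields and strongly dependent
henselian fields eliminate field quantifiers in the (generalized) Denef-Pas
language. All cases come from one embedding theorem. Its proof has a single
extension step, and uses neither ramification theory nor the uniqueness of
maximal immediate extensions.
\end{abstract}

\maketitle

\section{Introduction}

The aim of this note is to derive elimination of field quantifiers for
algebraically maximal Kaplansky fields directly from the definitions. The
argument also covers the other fields considered by Halevi and Hasson in
\cite{HH}.

For henselian fields of residue characteristic $0$ the result is due to Pas
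\cite{Pas}. Kuhlmann \cite{amc} proved quantifier elimination for algebraically
maximal Kaplansky fields relative to what is now called the RV-structure, and
B\'elair \cite{belair} deduced the Denef-Pas version in equal characteristic.
Halevi and Hasson treated mixed characteristic and strongly dependent fields,
quoting the $p$-valued case from \cite{CLR}. More recently Soto Moreno
\cite{soto} extended the equal characteristic result to imperfect fields, and
Jahnke, Ketelsen and Vermeulen \cite{JKV} eliminated field quantifiers in
roughly deeply ramified henselian fields, with the ring $\cO/(p)$ in place of
the residue field. We do not treat these two extensions.

The proof in \cite{HH}, which follows \cite{amc}, extends an embedding along a
tower of fields. One adjoins a valuation transcendence basis, henselizes, climbs
the maximal tame subextension, adjoins $p$-th roots, passes to the relative
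algebraic closure, and finishes with pseudo-Cauchy sequences. The passage to the
relative algebraic closure rests on the uniqueness theory of \cite{kaplansky}
and \cite{KPR}, and in mixed characteristic it is carried out through a
coarsening. The proof in \cite{soto} also builds on Kuhlmann's embedding lemmas
and on Kaplansky's theory. We replace the tower by one step, and obtain the main
theorem of \cite{HH}:

\begin{introtheorem}\label{T:main}
Let $(K,v)$ be a henselian valued field equipped with angular components.
\begin{enumerate}
\item If $(K,v)$ is $p$-valued of rank $d$, its theory eliminates field
quantifiers in the generalized Denef-Pas language.
\item If $(K,v)$ is algebraically maximal Kaplansky, its theory eliminates field
quantifiers in the Denef-Pas language.
\item If $(K,v)$ is strongly dependent, then either it falls under (1), or its
theory eliminates field quantifiers in the Denef-Pas language.
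\end{enumerate}
\end{introtheorem}

The proof isolates one first order property of a valued field $K$, which we call
the \emph{root property}: if a polynomial over $K$ has an algebraic root in an
open ball, and none of its non-zero Hasse derivatives does, then it has a root
in that ball which lies in $K$. For algebraically maximal Kaplansky fields this
is an estimate on binomial coefficients (Proposition \ref{P:root}). Theorem
\ref{T:main} then reduces to the following.

\begin{introtheorem}\label{T:root}
The theory of ac-valued fields with the root property eliminates field
quantifiers in the Denef-Pas language. The theory of henselian
ac$_\omega$-valued fields of characteristic $(0,p)$ and finite ramification
index $e$ does so in the generalized Denef-Pas language.
\end{introtheorem}

The extension step is as follows. An element outside the domain of a partial
embedding determines a chain of balls. A polynomial of least degree with a root
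in this chain satisfies the hypothesis of the root property, simply because its
derivatives have smaller degree. So it has a rational root on both sides, and we
map one root to the other. If there is no such polynomial we use saturation. It
never matters whether the resulting extension is residual, ramified or
immediate, tame or wild.

Several ingredients are old. The use of a polynomial of least degree, and the
observation that such a polynomial is nearly additive, go back to Kaplansky
\cite{kaplansky}; see \cite{NS} for the form they take for key polynomials.
Solvability of additive equations in the residue field is the easy half of a
theorem of Whaples \cite{whaples}. The root property is a relative of the
lemmas on Hensel configurations for valued difference fields
\cite{BMS,AvdD,azgin}, the last of which also discusses Kaplansky fields. In
characteristic $0$, Flenner \cite{flenner} eliminates quantifiers by controlling
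cancellation through the roots of derivatives; see also \cite{rideau} for that
case. The coarsening used for finitely ramified fields is standard \cite{vdD}.
What we contribute is the reduction of the entire embedding problem to the root
property, together with a direct proof of that property.

From valuation theory we quote only the textbook Fact \ref{F:textbook}. For part
(3) of Theorem \ref{T:main} we also quote the algebraic description of strongly
dependent henselian fields (Fact \ref{F:strong}), which is used as a black box
in \cite{HH} too. No quantifier elimination theorem is assumed.

Section \ref{S:prelim} establishes the root property, Section \ref{S:emb}
contains the embedding theorem, and Section \ref{S:qe} deduces Theorems
\ref{T:main} and \ref{T:root}.

\section{Preliminaries}\label{S:prelim}

\subsection{Valued fields}
We write $vK$, $Kv$, $\cO_K$ and $\cM_K$ for the value group, residue field,
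valuation ring and maximal ideal of $(K,v)$. We fix an extension of $v$ to
$K^{\alg}$ and denote its maximal ideal by $\Malg$. Roots of polynomials are
taken in $K^{\alg}$. The \emph{Hasse derivatives} $f_i$ of $f=\sum_j a_jX^j$ are
defined by
\[
f(X+Y)=\sum_i f_i(X)Y^i,\qquad\text{that is,}\qquad
f_i=\sum_{j\ge i}\binom{j}{i}a_jX^{j-i}.
\]

Suppose $\chr Kv=p>0$. Let $\Delta_p$ be the smallest convex subgroup of $vK$
containing $v(p)$, with $\Delta_p=vK$ if $\chr K=p$. In mixed characteristic,
the \emph{core field} is the residue field of the coarsening with value group
$vK/\Delta_p$. It carries an induced valuation with value group $\Delta_p$ and
residue field $Kv$.

\begin{definition}
Let $(K,v)$ be a valued field.
\begin{enumerate}
\item It is \emph{algebraically maximal} if it has no proper immediate algebraic
extension.
\item It is \emph{Kaplansky} if either $\chr Kv=0$, or $\chr Kv=p>0$, $vK$ is
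$p$-divisible and no finite extension of $Kv$ has degree divisible by $p$. It is
\emph{roughly Kaplansky} if the same holds with $\Delta_p$ in place of $vK$.
\item It is \emph{finitely ramified}, of index $e$, if it has characteristic
$(0,p)$ and the interval $(0,v(p)]$ has $e<\infty$ elements. It is
\emph{$p$-valued of rank $d$} if it has characteristic $(0,p)$ and
$\dim_{\mathbb{F}_p}\cO_K/(p)=d<\infty$.
\end{enumerate}
\end{definition}

Kaplansky fields are roughly Kaplansky, and $p$-valued fields are finitely
ramified. In a finitely ramified field we write $1$ for the least positive
value, and identify $\Delta_p$ with $\Z$.

\begin{fact}[{\cite[Section 4.1]{EP}}]\label{F:textbook}
A coarsening of a henselian valuation is henselian. A henselian field of residue
characteristic $0$ is algebraically maximal.
\end{fact}

\begin{fact}[{\cite[Theorem 4.3.1]{johnson}, \cite[Theorem 5.13]{HaH}}]
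\label{F:strong}
Let $(K,v)$ be a strongly dependent henselian field, with $v$ non-trivial and
$\chr Kv=p>0$. If $\chr K=p$, it is algebraically maximal Kaplansky. If
$\chr K=0$, it is $p$-valued of finite rank when $Kv$ is finite, and its core
field is algebraically maximal Kaplansky when $Kv$ is infinite.
\end{fact}

An \emph{ac-valued field} is a valued field with a homomorphism
$\ac\colon K^\times\to (Kv)^\times$ that agrees with the residue map on
$\cO_K^\times$; we put $\ac(0)=0$. The \emph{Denef-Pas language} has the ring
language on sorts for $K$ and $Kv$, the language of ordered groups on a sort for
$vK\cup\{\infty\}$, and the maps $v$ and $\ac$.

For finitely ramified $K$ let $R_n=\cO_K/\cM_K^n$, with residue map $\res_n$. We
call $K$ \emph{ac$_\omega$-valued} if it carries homomorphisms
$\ac_n\colon K^\times\to R_n^\times$ ($n\geq1$) that agree with $\res_n$ on
$\cO_K^\times$ and commute with the projections $R_n\to R_m$; again
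$\ac_n(0)=0$. The element
\[
s_n=\res_n(\pi)/\ac_n(\pi)\in R_n\qquad(v(\pi)=1)
\]
does not depend on the uniformizer $\pi$. It is the residue of any uniformizer
with $\ac_n(\pi)=1$. The \emph{generalized Denef-Pas language} has the rings
$R_n$, their projections and the maps $\ac_n$ in place of $Kv$ and $\ac$, and it
has constants for the $s_n$.

In both languages we call the sorts other than $K$ \emph{auxiliary}. A theory
\emph{eliminates field quantifiers} if, modulo the theory, every formula is
equivalent to one whose quantifiers range over auxiliary sorts only.

\begin{remark}
The usual variants of these languages make no difference.
\begin{enumerate}
\item Symbols for the residue maps may be added, since $\res_n(x)=\ac_n(x)$ if
$v(x)=0$, and $\res_n(x)=\ac_n(1+x)-1$ if $v(x)>0$. Adding constants is harmless
as well.
\item In \cite{HH} the uniformizer whose residues are named is not required to
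satisfy $\ac_n(\pi)=1$, but a $p$-valued field comes with field constants for an
$\mathbb{F}_p$-basis of $\cO_K/(p)$. Then $p$, or some $\Z$-linear combination
of these constants, is a uniformizer. So each $s_n$ is definable without field
quantifiers, and our result gives elimination in that language too.
\end{enumerate}
\end{remark}

\subsection{Leading terms and balls}
Let $\RV_K=K^\times/(1+\cM_K)\cup\{0\}$, with the natural map
$\rv\colon K\to\RV_K$. The valuation factors through $\RV_K$, and $Kv$ consists
of $0$ and the elements of value $0$. Given $\xi_0,\dots,\xi_n\in\RV_K$, not all
zero, choose $\xi_j$ of least value and put
\[
\bigoplus_i\xi_i=\xi_j\cdot\sum_{i:\ v(\xi_i)=v(\xi_j)}\xi_i/\xi_j ,
\]
where the sum on the right is taken in $Kv$. If $\xi_i=\rv(x_i)$, this sum is
the residue of $\sum_i x_i/x_j$. Hence
\begin{equation}\label{E:sum}
\bigoplus_i\rv(x_i)=
\begin{cases}
\rv(\sum_i x_i)&\text{if } v(\sum_i x_i)=\min_i v(x_i),\\
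0&\text{otherwise.}
\end{cases}
\end{equation}
An \emph{embedding} $\tau\colon\RV_L\to\RV_F$ is an injective multiplicative map
which restricts to a field embedding $Lv\to Fv$ and satisfies
$v(\xi)\le v(\eta)\Leftrightarrow v(\tau\xi)\le v(\tau\eta)$. Such a map
commutes with $\bigoplus$.

A \emph{ball} is a set $b+t\Malg$ with $b,t\in K^{\alg}$ and $t\neq0$. It is a
\emph{$K$-ball} if $b$ and $t$ can be taken in $K$. Two balls that meet are
nested. For $c\in K$ and $0\ne\xi\in\RV_K$ we have the $K$-ball
\[
B(c,\xi)=\{x\in K^{\alg}:\rv(x-c)=\xi\}.
\]
We often use the following remark on a non-empty chain of balls with
intersection $N$: a non-zero polynomial has only finitely many roots, so all its
roots in a small enough member of the chain lie in $N$.

\begin{lemma}\label{L:gauss}
A non-zero $g=\sum_i a_iX^i\in K^{\alg}[X]$ has no root in $\Malg$ if and only
if $v(a_0)\le v(a_i)$ for all $i$. If $g$ has no root in a ball $B$, then
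$\rv(g(x))$ is constant on $B$.
\end{lemma}
\begin{proof}
If the inequalities hold, then $a_0\neq0$ and $g(x)/a_0\in1+\Malg$ for
$x\in\Malg$. If $g$ has no root in $\Malg$, then $g=a_0\prod_\beta(1-X/\beta)$
with all $v(1/\beta)\ge0$, so the inequalities hold. For $B=b+t\Malg$, apply
this to $g(b+tX)$.
\end{proof}

\begin{lemma}\label{L:test}
Let $0\neq g\in K[X]$, $c\in K$ and $0\neq\xi\in\RV_K$, and put
$S=\bigoplus_i\rv(g_i(c))\,\xi^i$. Then $g$ has a root in $B(c,\xi)$ if and only
if $S=0$. If $S\ne0$, then $\rv(g(x))=S$ for all $x\in B(c,\xi)$.
\end{lemma}
\begin{proof}
Take $t\in K$ with $\rv(t)=\xi$, so that $B(c,\xi)=c+t(1+\Malg)$. Let $\mu$ be
the least value of a coefficient of $h(Y)=g(c+tY)=\sum_i g_i(c)t^iY^i$. Since
$Y\mapsto1+Y$ is an automorphism of $\cO_K[Y]$, $\mu$ is also the least value of
a coefficient of $h(1+Y)$. By Lemma \ref{L:gauss}, $g$ has no root in $B(c,\xi)$
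if and only if $v(h(1))=\mu$. By \eqref{E:sum} this is equivalent to $S\neq0$,
and then $S=\rv(h(1))=\rv(g(c+t))$ is the constant value of $\rv(g(x))$.
\end{proof}

The next lemma is our only use of algebraic maximality. It is essentially
\cite[Theorem 3]{kaplansky}.

\begin{lemma}\label{L:best}
If $K$ is algebraically maximal and $\alpha\in K^{\alg}$, then the set
$\{v(\alpha-c):c\in K\}$ has a largest element.
\end{lemma}
\begin{proof}
Suppose not. Then each ball $B_c=\alpha+(\alpha-c)\Malg$, $c\in K$, meets $K$.
These balls form a chain, whose intersection $N$ contains $\alpha$ and is
disjoint from $K$. Choose $\beta\in N$ of least degree over $K$. A non-zero
element of $K(\beta)$ has the form $g(\beta)$ with $g\in K[X]$ and
$\deg g<[K(\beta):K]$. Such a $g$ has no root in $N$, hence none in some $B_c$.
Taking $x\in B_c\cap K$, Lemma \ref{L:gauss} gives
$\rv(g(\beta))=\rv(g(x))\in\RV_K$. So $K(\beta)/K$ is a proper immediate
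extension, a contradiction.
\end{proof}

\subsection{Two theories of valued fields}

\begin{definition}
A valued field $K$ has the \emph{root property} if the following holds for every
non-zero $f\in K[X]$: if $f$ has a root in $\Malg$, and no non-zero $f_i$ with
$i\ge1$ has a root in $\Malg$, then $f$ has a root in $\cM_K$.
\end{definition}

By Lemma \ref{L:gauss}, the hypothesis on $f=\sum_j a_jX^j$ says that
$v(a_0)>v(a_j)$ for some $j$, and that
\begin{equation}\label{E:binom}
v(a_i)\le v\Bigl(\binom{j}{i}a_j\Bigr)\qquad\text{whenever }1\le i\le j.
\end{equation}
So the root property is expressed by first order sentences. Let $\Troot$ be the
theory of ac-valued fields with the root property. Let $T_{p,e}$ be the theory
of henselian ac$_\omega$-valued fields of characteristic $(0,p)$ that are
finitely ramified of index $e$.

\begin{proposition}\label{P:root}
Every algebraically maximal roughly Kaplansky field has the root property. In
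particular, so does every henselian field of residue characteristic $0$.
\end{proposition}
\begin{proof}
Let $f$ satisfy the hypothesis of the root property. Choose $x\in\cM_K$ and a
root $\alpha\in\Malg$ of $f$ so that $\delta=v(x-\alpha)>0$ is as large as
possible. This can be done by Lemma \ref{L:best}, because $f$ has finitely many
roots and a best approximation to an element of $\Malg$ lies in $\cM_K$. We must
show that $\delta=\infty$, so suppose otherwise.

Replacing $f$ by $f(X+x)/f(x)$, we may assume that $x=0$ and
\[
f=\sum_i a_iX^i=\prod_\beta(1-X/\beta).
\]
Every root $\beta$ has $v(\beta)\le\delta$, so $v(a_i)\ge-i\delta$ for all $i$.
Let $D$ be the set of $d\ge1$ with $v(a_d)=-d\delta$. It is non-empty, because
$f(\alpha)=0$, $a_0=1$ and $v(\alpha)=\delta$. For $d\in D$ and $0<i<d$,
\eqref{E:binom} gives
\begin{equation}\label{E:key}
v\Bigl(\binom{d}{i}\Bigr)\ \ge\ v(a_i)-v(a_d)\ \ge\ (d-i)\delta\ \ge\ \delta\ >\ 0 .
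\end{equation}
So all these binomial coefficients vanish in $Kv$. Therefore $d=1$, or
$\chr Kv=p>0$ and $d$ is a power of $p$.

Next, $\delta\in vK$. Indeed, take $d\in D$. If $d=1$ then $\delta=-v(a_1)$. If
$d>1$, then \eqref{E:key} with $i=1$ gives $\delta\le v(d)$. Hence
$d\delta=-v(a_d)$ lies in $\Delta_p$, which is $p$-divisible, and so
$\delta\in\Delta_p$.

Take $t\in K$ with $v(t)=\delta$. Then $f(tY)\in\cO_K[Y]$ reduces to $1+P(Y)$,
where $P\in Kv[Y]$ has exactly the monomials $Y^d$, $d\in D$. Thus $P$ is
non-zero and is linear over the prime field. Let $z_1,\dots,z_n$ be the roots of
an irreducible factor of $1+P$ over $Kv$. By our assumption on $Kv$, $n$ is
invertible in $Kv$. The mean $z=(z_1+\dots+z_n)/n$ lies in $Kv$, and $P(z)=-1$
by linearity.

Lift $z$ to $y\in\cO_K$. Then $f(ty)=\prod_\beta(1-ty/\beta)$ has positive
value, so $v(1-ty/\beta)>0$ for some root $\beta$. This means that
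\[
v(\beta-ty)>v(\beta)=v(ty)\ge\delta>0 .
\]
The pair $(ty,\beta)$ contradicts the choice of $(x,\alpha)$. The last assertion
of the proposition follows by Fact \ref{F:textbook}.
\end{proof}

\begin{corollary}\label{C:cases}
A strongly dependent henselian field has the root property or is $p$-valued of
finite rank.
\end{corollary}
\begin{proof}
If $v$ is trivial, then $\Malg=\{0\}$ and the root property is clear. By Fact
\ref{F:strong} and Proposition \ref{P:root}, it remains to treat a field $K$ of
mixed characteristic whose core field is algebraically maximal Kaplansky. Such a
$K$ is roughly Kaplansky, and we check that it is algebraically maximal. Let
$K'/K$ be immediate and algebraic, and let $w$ be the coarsening by $\Delta_p$.
The extension of core fields $K'w/Kw$ is immediate and algebraic, hence trivial.
So $K'/K$ is also immediate for $w$, and $K'=K$ by Fact \ref{F:textbook}.
\end{proof}

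Models of $T_{p,e}$ will be handled through the same coarsening.

\begin{lemma}\label{L:coarse}
Let $K\models T_{p,e}$ be $\aleph_1$-saturated, and let $w$ be the coarsening
with value group $vK/\Z$. Put $R=\varprojlim R_n$ and $s=(s_n)_n\in R$.
\begin{enumerate}
\item $(K,w)$ has the root property.
\item $R$ is a discrete valuation ring with uniformizer $s$ and fraction field
$Kw$.
\item The map $\lambda=(v,(\ac_n)_n)\colon K^\times\to vK\times R^\times$
identifies $\RV_{(K,w)}\setminus\{0\}$ with $vK\times R^\times$. The element
$s^ju\in (Kw)^\times$, for $j\in\Z$ and $u\in R^\times$, corresponds to $(j,u)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $w$ is henselian of residue characteristic $0$, (1) follows from
Proposition \ref{P:root}. The maximal ideal of $w$ is
$\cM_w=\bigcap_n\cM_K^n$, and $\cO_K\to R$ is onto by saturation. So
$R=\cO_K/\cM_w$ is the valuation ring of the core field, whose value group is
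$\Z$. The homomorphism $\lambda$ has kernel $1+\cM_w$. It is onto, because $v$
is onto and $\lambda(\cO_K^\times)=\{0\}\times R^\times$. Take $\pi$ with
$\lambda(\pi)=(1,1)$. Its image in $R$ is $s$, which gives (2). If
$x\in\cO_K^\times$ has image $u$, then $\pi^jx$ has $w$-residue $s^ju$ and
$\lambda(\pi^jx)=(j,u)$, which gives (3).
\end{proof}

\section{Extending embeddings}\label{S:emb}

We first restate the root property for chains of balls.

\begin{lemma}\label{L:chain}
Let $K$ have the root property, and let $N$ be the intersection of a non-empty
chain of $K$-balls. Suppose that $0\neq f\in K[X]$ has a root in $N$, and that
no non-zero $f_i$ with $i\ge1$ has one. Then $f$ has a root in $N\cap K$.
\end{lemma}
\begin{proof}
Choose a member $B=b+t\Malg$ of the chain, with $b,t\in K$, so small that every
root in $B$ of $f$ or of a non-zero $f_i$ lies in $N$. The Hasse derivatives of
$f(b+tX)$ are the polynomials $t^if_i(b+tX)$. So the root property gives a root
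of $f$ in $B\cap K$, and this root lies in $N$.
\end{proof}

\begin{theorem}\label{T:emb}
Let $L$ and $F$ be valued fields with the root property, and assume that every
chain of at most $|L|$ many $F$-balls has a common point in $F$. Let
$\tau\colon\RV_L\to\RV_F$ be an embedding, and let $\sigma\colon A\to F$ be a
field embedding of a subfield $A\subseteq L$ with $\rv\circ\,\sigma=\tau\circ\rv$
on $A$. Then $\sigma$ extends to a field embedding $L\to F$ with the same
property.
\end{theorem}
\begin{proof}
By Zorn's lemma we may assume that $\sigma$ has no proper extension with this
property. Suppose that $a\in L\setminus A$. For $c\in A$ put $\xi_c=\rv(a-c)$
and
\[
B_c=B(c,\xi_c)\subseteq L^{\alg},\qquad
B'_c=B(\sigma c,\tau\xi_c)\subseteq F^{\alg}.
\]
The balls $B_c$ all contain $a$, so they form a chain. Its intersection $N$ is
disjoint from $A$, since $c\notin B_c$.

The balls $B'_c$ also form a chain. Indeed, suppose $v(a-c)\le v(a-d)$. Then
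$v(a-c)=\min\{v(a-d),v(d-c)\}$, so $\xi_c=\xi_d\oplus\rv(d-c)$ by \eqref{E:sum}.
Applying $\tau$, we get for every $x\in B'_d$ that
\[
\rv(x-\sigma d)\oplus\rv(\sigma d-\sigma c)=\tau\xi_c\neq0 .
\]
By \eqref{E:sum} again, $x\in B'_c$. Let $N'$ be the intersection of this chain.
By assumption $N'\cap F\ne\emptyset$.

\begin{claim}
A non-zero $g\in A[X]$ has a root in $N$ if and only if $g^\sigma$ has a root in
$N'$. If they have none, then $\rv(g^\sigma(b'))=\tau(\rv(g(b)))$ for all
$b\in N\cap L$ and $b'\in N'\cap F$.
\end{claim}
\begin{proof}[Proof of the claim]
Let $S_c=\bigoplus_i\rv(g_i(c))\,\xi_c^i$. The corresponding sum for $g^\sigma$
and $B'_c$ is $\tau S_c$. By Lemma \ref{L:test}, each of the two conditions says
that $S_c=0$ for all $c$. If some $S_c$ is non-zero, the same lemma gives
$\rv(g(b))=S_c$ and $\rv(g^\sigma(b'))=\tau S_c$.
\renewcommand{\qedsymbol}{$\square$ (claim)}
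\end{proof}

If no non-zero polynomial over $A$ has a root in $N$, let $b=a$ and let $b'$ be
any point of $N'\cap F$. Then $b$ is transcendental over $A$ and, by the claim,
$b'$ is transcendental over $\sigma A$.

Otherwise let $f\in A[X]$ be non-zero of least degree with a root in $N$. It is
irreducible over $A$, and its non-zero Hasse derivatives $f_i$, $i\geq1$, have
no root in $N$. By the claim the same holds for $f^\sigma$ and $N'$. Lemma
\ref{L:chain} gives a root $b\in N\cap L$ of $f$ and a root $b'\in N'\cap F$ of
$f^\sigma$.

In either case $b\mapsto b'$ extends $\sigma$ to a field embedding $A(b)\to F$.
Every non-zero element of $A(b)$ has the form $g(b)/h(b)$, where $g,h\in A[X]$
have no root in $N$; in the second case take $\deg g<\deg f$ and $h=1$. By the
claim, the extension still satisfies $\rv\circ\,\sigma=\tau\circ\rv$. As
$b\notin A$, this is a contradiction.
\end{proof}

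\section{Eliminating field quantifiers}\label{S:qe}

Let $T$ be $\Troot$ or $T_{p,e}$. To treat both at once, we read $\ac_n$ as
$\ac$ in the first case. For $K\models T$ let $K^{\mathrm{aux}}$ be the reduct
to the auxiliary sorts.

\begin{corollary}\label{C:lift}
Let $L,F\models T$, where $L$ is $\aleph_1$-saturated and $F$ is
$(|L|+\aleph_0)^+$-saturated. Let
$\theta\colon L^{\mathrm{aux}}\to F^{\mathrm{aux}}$ be an elementary embedding,
and let $\sigma\colon A\to F$ be a field embedding of a subfield $A\subseteq L$
such that
\begin{equation}\label{E:compat}
v(\sigma x)=\theta(v(x))\quad\text{and}\quad\ac_n(\sigma x)=\theta(\ac_n(x))
\end{equation}
for all $x\in A$ and all $n$. Then $\sigma$ extends to a field embedding
$L\to F$ satisfying \eqref{E:compat}.
\end{corollary}
\begin{proof}
Suppose $T=\Troot$. The map $(v,\ac)$ identifies $\RV_L\setminus\{0\}$ with
$vL\times(Lv)^\times$, and likewise for $F$. So $\theta$ defines an embedding
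$\tau\colon\RV_L\to\RV_F$, and \eqref{E:compat} says that
$\rv\circ\,\sigma=\tau\circ\rv$. Saturation gives the condition on chains, and
Theorem \ref{T:emb} applies.

Suppose $T=T_{p,e}$. We apply Theorem \ref{T:emb} to the coarsenings $(L,w)$ and
$(F,w)$ of Lemma \ref{L:coarse}. The map $\theta$ fixes $\Z$ pointwise, and it
induces a ring embedding of the inverse limits $R$ that sends $s$ to $s$. Define
$\tau$ on $vL\times R^\times$ by $\tau(\gamma,u)=(\theta\gamma,\theta u)$, and
put $\tau(0)=0$. This map is injective and multiplicative, and it induces an
embedding of ordered groups $vL/\Z\to vF/\Z$. On $Lw$ it is the field embedding
$s^ju\mapsto s^j\theta(u)$. So $\tau$ is an embedding
$\RV_{(L,w)}\to\RV_{(F,w)}$, and again \eqref{E:compat} says that
$\rv\circ\,\sigma=\tau\circ\rv$. Finally, the $F$-points of an $F$-ball for $w$
are defined by countably many conditions $v(x-b)>v(t)+n$, so saturation gives
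the condition on chains.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:root}]
Let $\Phi$ be the set of formulas without field quantifiers. The only symbols
relating the field sort to the other sorts are $v$ and the $\ac_n$, and $g(x)=0$
is equivalent to $v(g(x))=\infty$. So a formula in $\Phi$ amounts to a formula
of the auxiliary structure, evaluated at auxiliary variables and at terms
$v(g(x))$ and $\ac_n(g(x))$, where the $g$ are polynomials over $\Z$.

By induction on formulas and compactness, it is enough to prove the following.
Let $\varphi\in\Phi$, and let tuples $(a,\alpha)$ in $L\models T$ and
$(a',\alpha')$ in $F\models T$ satisfy the same formulas of $\Phi$, where $a,a'$
are field tuples and $\alpha,\alpha'$ are auxiliary. If $\varphi(x,a,\alpha)$
has a solution $b$ in the field $L$, then $\varphi(x,a',\alpha')$ has a solution
in $F$.

We may assume that $L$ and $F$ are saturated as in Corollary \ref{C:lift}. The
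map $a\mapsto a'$ defines a field embedding $\sigma$ of the subfield $A$
generated by $a$. The assignment
\[
\alpha\mapsto\alpha',\qquad v(g(a))\mapsto v(g(a')),\qquad
\ac_n(g(a))\mapsto\ac_n(g(a'))\qquad(g\in\Z[X])
\]
is a partial elementary map of the auxiliary structures. By saturation it
extends to an elementary embedding
$\theta\colon L^{\mathrm{aux}}\to F^{\mathrm{aux}}$. Now \eqref{E:compat} holds
on $\Z[a]$, hence on $A$ by multiplicativity, and Corollary \ref{C:lift} extends
$\sigma$ to $L$. The pair $(\sigma,\theta)$ preserves all formulas of $\Phi$, so
$F\models\varphi(\sigma b,a',\alpha')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:main}]
In case (1), $(K,v)$ is a model of some $T_{p,e}$. In case (2) it is a model of
$\Troot$, by Proposition \ref{P:root}. In case (3) it falls under (1) or is a
model of $\Troot$, by Corollary \ref{C:cases}. Now apply Theorem \ref{T:root}.
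\end{proof}

\begin{remark}
\begin{enumerate}
\item The models of the theory $T_1$ of \cite{HH} are algebraically maximal and
roughly Kaplansky, and the models of their $T_2$ are henselian and finitely
ramified. So Theorem \ref{T:root} covers both theories.
\item Theorem \ref{T:emb} does not involve angular components. If $\RV$ is taken
as the only auxiliary sort, with multiplication, $\oplus$ and the comparison of
values, then the proof of Theorem \ref{T:root} applies with $\theta=\tau$. Thus
valued fields with the root property eliminate field quantifiers in the
RV-language. This contains \cite[Theorem 2.6]{amc} and the result on $T_1$ in
\cite[Appendix A]{HH}.
\end{enumerate}
\end{remark}

\begin{thebibliography}{99}

\bibitem{azgin}
S.~Azgin.
\newblock Valued fields with contractive automorphism and Kaplansky fields.
\newblock {\em J. Algebra}, 324:2757--2785, 2010.

\bibitem{AvdD}
S.~Azgin and L.~van den Dries.
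\newblock Equivalence of valued fields with valuation preserving automorphism.
\newblock arXiv:0902.0422, 2009.

\bibitem{belair}
L.~B\'elair.
\newblock Types dans les corps valu\'es munis d'applications coefficients.
\newblock {\em Illinois J. Math.}, 43(2):410--425, 1999.

\bibitem{BMS}
L.~B\'elair, A.~Macintyre, and T.~Scanlon.
\newblock Model theory of the Frobenius on the Witt vectors.
\newblock {\em Amer. J. Math.}, 129:665--721, 2007.

\bibitem{CLR}
R.~Cluckers, L.~Lipshitz, and Z.~Robinson.
\newblock Analytic cell decomposition and analytic motivic integration.
\newblock {\em Ann. Sci. \'Ecole Norm. Sup. (4)}, 39(4):535--568, 2006.

\bibitem{vdD}
L.~van den Dries.
\newblock Lectures on the model theory of valued fields.
\newblock In {\em Model theory in algebra, analysis and arithmetic}, Lecture
Notes in Math. 2111, pages 55--157. Springer, 2014.

\bibitem{EP}
A.~J. Engler and A.~Prestel.
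\newblock {\em Valued fields}.
\newblock Springer, 2005.

\bibitem{flenner}
J.~Flenner.
\newblock Relative decidability and definability in henselian valued fields.
\newblock {\em J. Symbolic Logic}, 76:1240--1260, 2011.

\bibitem{HH}
Y.~Halevi and A.~Hasson.
\newblock Eliminating field quantifiers in strongly dependent henselian fields.
\newblock {\em Proc. Amer. Math. Soc.}, 147:2213--2230, 2019. arXiv:1707.03188.

\bibitem{HaH}
Y.~Halevi and A.~Hasson.
\newblock Strongly dependent ordered abelian groups and henselian fields.
\newblock {\em Israel J. Math.}, 232:719--758, 2019. arXiv:1706.03376.

\bibitem{JKV}
F.~Jahnke, M.~Ketelsen, and F.~Vermeulen.
\newblock AKE principles in roughly deeply ramified henselian valued fields.
\newblock arXiv:2609.15376, 2026.

\bibitem{johnson}
W.~Johnson.
\newblock {\em Fun with fields}.
\newblock PhD thesis, University of California, Berkeley, 2016.

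\bibitem{kaplansky}
I.~Kaplansky.
\newblock Maximal fields with valuations.
\newblock {\em Duke Math. J.}, 9:303--321, 1942.

\bibitem{amc}
F.-V. Kuhlmann.
\newblock Quantifier elimination for henselian fields relative to additive and
multiplicative congruences.
\newblock {\em Israel J. Math.}, 85:277--306, 1994.

\bibitem{KPR}
F.-V. Kuhlmann, M.~Pank, and P.~Roquette.
\newblock Immediate and purely wild extensions of valued fields.
\newblock {\em Manuscripta Math.}, 55:39--67, 1986.

\bibitem{NS}
J.~Novacoski and M.~Spivakovsky.
\newblock Key polynomials and pseudo-convergent sequences.
\newblock {\em J. Algebra}, 495:199--219, 2018. arXiv:1611.05679.

\bibitem{Pas}
J.~Pas.
\newblock Uniform $p$-adic cell decomposition and local zeta functions.
\newblock {\em J. Reine Angew. Math.}, 399:137--172, 1989.

\bibitem{rideau}
S.~Rideau-Kikuchi.
\newblock Model theory of valued fields.
\newblock Lecture notes, 2024.
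\url{https://www.math.ens.psl.eu/~rideau/teaching/val/vf.pdf}.

\bibitem{soto}
P.~A. Soto Moreno.
\newblock Relative quantifier elimination for separable-algebraically maximal
Kaplansky fields.
\newblock arXiv:2505.07418, 2025.

\bibitem{whaples}
G.~Whaples.
\newblock Galois cohomology of additive polynomial and $n$-th power mappings of
fields.
\newblock {\em Duke Math. J.}, 24:143--150, 1957.

\end{thebibliography}

\end{document}
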